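\documentclass[a4paper]{amsart}

\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\MCG}{\mathrm{MCG}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mil}{\Sigma_{\mathrm{Milnor}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Lefschetz pencils and monodromy]{Lefschetz pencils and the monodromy\\ of 3-dimensional hypersurfaces}
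\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Randal-Williams' theorem on the image of monodromy in the mapping class group of a hypersurface in $\CP^4$, by doing surgery on Lefschetz fibrations over the disc.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Write $\mathcal{P}_d$ for the projective space of degree $d$ hypersurfaces in $\CP^4$, and $\mathcal{U}_d \subset \mathcal{P}_d$ for the open subset of smooth ones, based at the Fermat hypersurface $X = X_d$. Transporting $X$ around loops defines a homomorphism
$$\alpha : \Mon_d := \pi_1(\mathcal{U}_d, X) \lra \MCG_d := \pi_0\Diff^+(X).$$
Its image has been determined by Randal-Williams \cite{RW}, and our purpose is to give a more elementary proof of his result.

The statement involves the group $\pi_3(X)$, which is an extension
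\begin{equation}\label{eq:ext}
0 \lra \bZ/d\{\eta\} \lra \pi_3(X) \overset{h}\lra H_3(X;\bZ) \lra 0.
\end{equation}
The intersection form pulls back to an alternating form $\lambda$ on $\pi_3(X)$. The embedding in $\CP^4$ provides a quadratic refinement of it, that is, a function $\mu : \pi_3(X) \to \bZ/2$ with $\mu(a+b) = \mu(a)+\mu(b)+\lambda(a,b)$. Let $\Aut(\pi_3(X),\lambda,\mu)$ be the group of automorphisms which fix $\eta$ and preserve $\lambda$ and $\mu$.

\begin{MainThm}[Randal-Williams]\label{thm:A}
Let $d \geq 3$.
\begin{enumerate}[(i)]
\item The image of $\Mon_d$ in the automorphism group of $\pi_3(X)$ is $\Aut(\pi_3(X),\lambda,\mu)$.
\item A mapping class lies in the kernel of $\mathrm{Im}(\alpha) \to \Aut(\pi_3(X),\lambda,\mu)$ if and only if it has a representative supported in an embedded $6$-disc.
\end{enumerate}
\end{MainThm}

The proof in \cite{RW} starts from Kreck and Su's calculation of $\MCG_d$ \cite{KS}. It obtains (i) by combining Beauville's theorem on homological monodromy \cite{Beauville} with results of Pham and Looijenga on Fermat varieties. For (ii) it realises the disc-supported classes by a relation of Krylov \cite{Krylov}. It then excludes the other classes using Galatius and Randal-Williams' theorems on moduli spaces of manifolds, the homotopy groups of stunted projective spaces, and Adams spectral sequences at the primes $2$ and $3$. Recent work of Chen \cite{Chen} identifies $\mathrm{Im}(\alpha)$ with the group of mapping classes which extend over $\CP^4$, taking the results of \cite{RW} as input.

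Of these ingredients we keep only Beauville's theorem. Otherwise we use Picard--Lefschetz theory and classical differential topology, and the only case distinction is the parity of $d$. We do not revisit the second theorem of \cite{RW}, on finite residuals. The order of the kernel in (ii) plays no role in the statement or in our proof, but see Remark \ref{rem:order}.

\vspace{2ex}

\noindent\textbf{Strategy.} A loop in $\mathcal{U}_d$ bounds a disc in $\mathcal{P}_d$, so the mapping torus of its monodromy $f$ bounds a Lefschetz fibration $W^8 \to D^2$. When $f$ acts trivially on $\pi_3(X)$ we try to turn $W$ into an $h$-cobordism by surgery on $4$-spheres. There are two obstructions. One is the signature, which can be removed at the cost of changing $f$ on a disc. The other is the self-intersection number of a class $w \in H_4(W)$ which is dual, modulo $d$, to the square of the hyperplane class $x$. This one can be removed at no cost. Indeed, we may add to $W$ copies of a complete Lefschetz pencil without changing $f$, and each copy contributes $1$ modulo $d$ because $\int_{\CP^4} x^4 = 1$.

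The class $w$ of the pencil also shows that vanishing cycles generate $\pi_3(X)$, and (i) follows from this and Beauville's theorem by one commutator calculation. Finally, a fibration of signature $\pm 8$ realises the Milnor sphere.

Several of the ideas are borrowed. Proving that a diffeomorphism is isotopic to the identity by surgery on a coboundary of its mapping torus is Kreck's method \cite{KreckIsotopy, Kreck}, and Lemma \ref{lem:surgery} is an elementary case of it. The two obstructions are of the same kind as the generalised Kreck--Stolz invariants of \cite{KS}. Zero sets of homotopies of sections are used as bordisms of mapping tori in \cite{Chen}. Our proof of (i) is in the spirit of Janssen's work on vanishing lattices \cite{Janssen}, and like that of \cite{RW} it exploits the central element $-1$ of the symplectic group. The relation proved in Section \ref{sec:Milnor} is a form of Krylov's. What we add is the use of the pencil to cancel the second obstruction, which makes it unnecessary to calculate any bordism group or mapping class group.

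\section{Recollections}

Throughout $d \geq 3$, and (co)homology has integer coefficients.

\subsection{The topology of $X$}

The manifold $X$ is simply-connected and has torsion-free homology. The group $H^2(X)$ is generated by the hyperplane class $x$, and $H^4(X)$ by a class $y$ with $x^2 = dy$. The only odd homology group is $H := H_3(X)$, of rank $2g = d^4-5d^3+10d^2-10d+4 \geq 10$.

If $Y$ is a simply-connected space with $H_2(Y) \cong \bZ$, and $x$ generates $H^2(Y)$, then Whitehead's exact sequence \cite{Whitehead} reads
\begin{equation}\label{eq:Wh}
\pi_4(Y) \lra H_4(Y) \xrightarrow{\langle x^2, - \rangle} \bZ \overset{\eta}\lra \pi_3(Y) \overset{h}\lra H_3(Y) \lra 0.
\end{equation}
Here $\eta$ is the Hopf map followed by a generator of $\pi_2(Y)$, and the second map is identified by comparison with $\CP^\infty$. Taking $Y=X$ gives \eqref{eq:ext}.

The function $\mu$ is the usual quadratic form on a surgery kernel. An equation for $X$ gives an isomorphism $TX \oplus \mathcal{O}(d)|_X \cong T\CP^4|_X$. A map $a : S^3 \to X$ has an essentially unique nullhomotopy in $\CP^4$, which therefore stably frames $a^*TX$. This singles out a regular homotopy class of immersions, and $\mu(a)$ is its number of double points modulo $2$ (see \cite[Theorems 1.1 and 5.2]{Wall} and \cite[p.\ 728]{Kreck}). A loop in $\mathcal{U}_d$ lifts to a loop of equations, along which this construction varies continuously, so $\mu$ is $\Mon_d$-invariant. So are $\lambda$ and $\eta$. We will need nothing else about $\mu$.

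\subsection{Lefschetz discs}\label{sec:discs}

Call a smooth map $c : D^2 \to \mathcal{P}_d$ with $c(1)=X$ a \emph{Lefschetz disc} if it meets the discriminant only at finitely many interior points, its \emph{critical values}, each of which gives a hypersurface with a single node, and if near these points it is holomorphic and transverse to the discriminant. Its total space is
$$W_c := \{(t,p) \in D^2 \times \CP^4 : p \in c(t)\}.$$
This is the transverse zero locus of a section of $\mathcal{O}(d)$ over $D^2 \times \CP^4$, so it is a compact oriented $8$-manifold whose stable tangent bundle is pulled back from $\CP^4$. Its boundary is the mapping torus $T_{f_c}$ of the monodromy $f_c := \alpha(c|_{S^1})$. Lefschetz discs may be made constant near $1$ and glued there. The resulting boundary sum $c \natural c'$ has total space $W_c \cup_{X \times I} W_{c'}$, and its monodromy is the product of $f_c$ and $f_{c'}$.

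Fix a generic line $\ell \subset \mathcal{P}_d$ through $X$, and let $q$ be a disc in $\ell$ which has $X$ on its boundary and contains all the singular members of this pencil. Then $q$ is a Lefschetz disc, and its boundary is nullhomotopic in $\mathcal{U}_d$, so $f_q=1$. We write $Q := W_q$.

We use the following classical facts; see \cite{Lamotke} or \cite[Chapters 2 and 3]{Voisin}.

\begin{enumerate}[(L1)]
\item Disjoint paths from $1$ to the critical values of $c$ determine \emph{vanishing cycles} $v_1, \ldots, v_n \in \pi_3(X)$. Up to homotopy $W_c$ is obtained from $X$ by attaching $4$-cells along them, and $f_c$ is the product of the corresponding Dehn twists. The twist about $v$ acts on $\pi_3(X)$ as
$$\tau_v(a) = a \pm \lambda(a,v)v,$$
with a universal sign.

\item The set $\Delta \subset \pi_3(X)$ of all vanishing cycles, of all Lefschetz discs, is a single $\Mon_d$-orbit up to sign. The vanishing cycles of $q$ generate $H$, so $H_3(Q)=0$.

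\item The standard loops around the critical values of $q$ generate $\Mon_d$ (Zariski).
\end{enumerate}

These are usually stated in homology, but the same proofs apply to $\pi_3(X)$. For (L1), a sphere transverse to the vanishing sphere meets its tubular neighbourhood $N$ in normal discs, and the twist changes each of them by a generator of $\pi_3(N) = H_3(N)$. For (L2), the space of one-nodal hypersurfaces is connected, so any two paths to it differ by a loop in $\mathcal{U}_d$.

As the loops in (L3) have product $1$, they generate $\Mon_d$ even as a monoid. Thus \emph{every element of $\mathrm{Im}(\alpha)$ is $f_c$ for some Lefschetz disc $c$}.

\begin{theorem}[Beauville {\cite[Th\'eor\`emes 3 and 4]{Beauville}}]\label{thm:Beauville}
The image of $\Mon_d$ in the symplectic group $\Sp(H)$ is either the whole group or the stabiliser of a quadratic refinement of the intersection form. For $d$ even it is the whole group.
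\end{theorem}

\subsection{Homotopy spheres and lattices}

Pseudo-isotopic diffeomorphisms of a closed simply-connected manifold of dimension at least $5$ are isotopic \cite{Cerf}. The group $\pi_0\Diff_\partial(D^6) \cong \Theta_7 \cong \bZ/28$ is generated by the boundary $\Mil$ of the $E_8$-plumbing \cite{KM}. This plumbing is parallelisable, has signature $8$, and is homotopy equivalent to a wedge of $4$-spheres. Extension by the identity gives a homomorphism $\Phi : \Theta_7 \to \MCG_d$, whose image consists of the classes supported in a disc, and $T_{f\Phi(\Sigma)} = T_f \# \Sigma$.

An even unimodular lattice has signature divisible by $8$, and if its signature is zero then it is a sum of hyperbolic planes \cite[Chapter V]{Serre}.

\section{Lower bounds: vanishing cycles in $\pi_3(X)$}

In this section we prove Theorem \ref{thm:A} (i). The following calculation is used for both parts of the theorem.

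\begin{lemma}\label{lem:pencil}
There is a class $w_Q \in H_4(Q)$ such that $\langle x^2, w_Q\rangle = 1$ and
$$w_Q \cdot u \equiv \langle x^2, u \rangle \mod d \qquad \text{for all } u \in H_4(Q).$$
Furthermore, $\Delta$ generates $\pi_3(X)$.
\end{lemma}

\begin{proof}
The total space $Z \subset \ell \times \CP^4$ of the whole pencil is the blow-up of $\CP^4$ along the base locus $B$, a smooth complete intersection surface. In particular $\langle x^4, [Z]\rangle = 1$. By the Lefschetz hyperplane theorem there is a $\beta \in H_2(B)$ with $\langle x, \beta \rangle = 1$. Let $\tilde{y} \in H^4(Z)$ be Poincar\'e dual to the class $[\ell] \times \beta$ carried by $\ell \times B \subset Z$. On a smooth fibre $\tilde{y}$ restricts to the dual of $\beta$, which is $y$. Thus $x^2 - d\tilde{y}$ vanishes on $Z \setminus \mathrm{int}(Q) \cong X \times D^2$, and so its Poincar\'e dual comes from a class $w_Q \in H_4(Q)$. We have $w_Q \cdot u = \langle x^2 - d\tilde{y}, u\rangle$, and
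$$\langle x^2, w_Q \rangle = \langle x^4, [Z]\rangle - d \langle x^2, [\ell] \times \beta\rangle = 1 - 0.$$

It now follows from \eqref{eq:Wh} that $\pi_3(Q) \cong H_3(Q) = 0$. By (L1), $\pi_3(Q)$ is the quotient of $\pi_3(X)$ by the vanishing cycles of $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A} (i)]
Let $G \leq \Aut := \Aut(\pi_3(X),\lambda,\mu)$ be the image of $\Mon_d$. We compare first the images of these two groups in $\Sp(H)$, and then the kernels.

By (L2) each $v \in \Delta$ is primitive in $H$, so $v = \tau_v(a)-a$ for some $a$. As $\Delta$ generates $\pi_3(X)$, every $G$-invariant homomorphism $\pi_3(X) \to \bZ/2$ vanishes, so $\mu$ is the only $G$-invariant quadratic refinement of $\lambda$. Hence if the image of $G$ in $\Sp(H)$ is the stabiliser of a refinement $\nu$, then $\nu \circ h = \mu$ and $\Aut$ preserves $\nu$ too. In either case of Theorem \ref{thm:Beauville}, therefore, $G$ and $\Aut$ have the same image in $\Sp(H)$, and this image contains $-1$.

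The restriction of $\mu$ to $\bZ/d\{\eta\}$ is a homomorphism, and its kernel is $2 \cdot \bZ/d$. This is automatic for $d$ odd. For $d$ even, $\mu$ would otherwise descend to a refinement on $H$, invariant under $\Sp(H)$ by Theorem \ref{thm:Beauville}. There is no such refinement: $\Sp(H)$ is transitive on primitive vectors, and as $g \geq 2$ a refinement takes both values on them. Since the form on $H$ is unimodular, it follows that the kernel of $\Aut \to \Sp(H)$ consists of the automorphisms $\psi_{2u}$ with $u \in \pi_3(X)$, where
$$\psi_u(a) := a + \lambda(a,u)\eta.$$
We must show that these lie in $G$. Note that $\psi_u$ depends additively on $u$ modulo $d$, and that $\varphi \psi_u \varphi^{-1} = \psi_{\varphi(u)}$ for $\varphi \in G$.

Choose $\iota \in G$ acting as $-1$ on $H$. Then $\iota(a) = -a + s(a)\eta$ for a homomorphism $s : \pi_3(X) \to \bZ/d$, and $s(\eta)=2$ because $\iota$ fixes $\eta$. For $v \in \Delta$ the group $G$ contains
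$$\iota \tau_v^{-1} \iota^{-1} \tau_v = \tau_{v - s(v)\eta}^{-1}\, \tau_v = \psi_{\pm s(v) v}.$$
Conjugating and using (L2), it contains $\psi_{s(v)v'}$ for all $v, v' \in \Delta$. As $\Delta$ generates $\pi_3(X)$, it contains $\psi_{s(a)u}$ for all $a, u \in \pi_3(X)$. Now take $a = \eta$.
\end{proof}

\section{Upper bounds: surgery on Lefschetz fibrations}

We next show that an element of $\mathrm{Im}(\alpha)$ which acts trivially on $\pi_3(X)$ lies in $\Phi(\Theta_7)$.

\subsection{Fillings}

A \emph{filling} of $f \in \MCG_d$ is a compact oriented $8$-manifold $W$ with boundary $T_f$, such that $W$ is obtained up to homotopy by attaching finitely many $4$-cells to the fibre $X \subset T_f$, and the stable tangent bundle of $W$ is pulled back from $\CP^4$. For example, $W_c$ is a filling of $f_c$. If $P$ is an $E_8$-plumbing with either orientation, or is $(S^4 \times S^4) \setminus \mathrm{int}(D^8)$, then the boundary sum $W \natural P$, formed away from $X$, is a filling of $f \Phi(\partial P)$.

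A filling is simply-connected, and $x$ extends uniquely to a generator of $H^2(W)$. The group $L(W) := H_4(W,X)$ is free, and
$$A(W) := H_4(W)/H_4(X) = \mathrm{Ker}(L(W) \to H)$$
is a direct summand of it. Both the intersection form and the homomorphism $\langle x^2, -\rangle$ modulo $d$ descend to $A(W)$.

Call $u \in A(W)$ \emph{spherical} if $\langle x^2, u \rangle \equiv 0 \bmod d$. As $x^2$ takes the value $d$ on a generator of $H_4(X)$, such a class has a lift to $H_4(W)$ on which $x^2$ vanishes. By \eqref{eq:Wh} and the Whitney trick this lift is represented by an embedded $4$-sphere. Since $\pi_4(\CP^4)=0$, its normal bundle is stably trivial, and so is a multiple of $[TS^4] \in \pi_3(\mathrm{SO}(4))$. Thus \emph{a spherical class $u$ has $u \cdot u$ even, and if $u \cdot u = 0$ then the normal bundle is trivial} (compare \cite[Lemmas 6 and 7]{Milnor}).

\begin{lemma}\label{lem:surgery}
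Let $W$ be a filling of $f$. Suppose that $U \subset A(W)$ is a direct summand which consists of spherical classes, on which the intersection form vanishes, and with $2 \rk U = \rk L(W)$. Then $f=1$.
\end{lemma}

\begin{proof}
By the above and the Whitney trick, a basis $u_1, \ldots, u_r$ of $U$ is represented by disjoint embeddings of $S^4 \times D^4$ in the interior of $W$. Let $W^\circ$ be the complement of their interiors, and $W'$ be the result of surgery on them. Both are simply-connected. The homology of $(W,W^\circ)$ is $\bZ^r$ in degrees $4$ and $8$ and zero otherwise. So $H_k(W^\circ,X)=0$ for $k \leq 2$, and there is an exact sequence
$$0 \lra H_4(W^\circ, X) \lra L(W) \overset{j}\lra \bZ^r \lra H_3(W^\circ,X) \lra 0$$
in which $j$ records the intersection numbers with the $u_i$.

Let $X' \subset T_f$ be a second fibre. The pairing between $H_4(W,X)$ and $H_4(W,X')$ is perfect by Lefschetz duality. As $X'$ is isotopic to $X$, the $u_i$ form part of a basis of $H_4(W,X')$, and so $j$ is onto. Its kernel has rank $r$ and contains the summand $U$, so equals $U$. Up to homotopy $W'$ is obtained from $W^\circ$ by attaching $5$-cells along the $u_i$, and then $8$-cells. Hence $H_k(W',X)=0$ for $k \leq 4$. The same holds for $X'$, so also $H_k(W',X) \cong H^{8-k}(W',X') = 0$ for $k \geq 5$.

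Thus $W'$ is a relative $h$-cobordism between neighbourhoods $X \times I$ and $X' \times I$ of the two fibres. The $h$-cobordism theorem gives a diffeomorphism $X \times I \times I \cong W'$ extending the inclusion of $X \times I$. On boundaries this is a diffeomorphism $X \times S^1 \cong T_f$ which is the identity near $X$. Cutting along $X$ gives a pseudo-isotopy from the identity to $f$, so $f=1$ by Cerf's theorem.
\end{proof}

\subsection{Dual classes}

Call a Lefschetz disc $c$ \emph{good} if $f_c$ acts trivially on $\pi_3(X)$ and $H_3(W_c)$ is torsion-free. A \emph{dual class} for $c$ is a $w \in A(W_c)$ such that
$$w \cdot u \equiv \langle x^2, u\rangle \mod d \qquad \text{for all } u \in A(W_c).$$
The disc $q$ is good, and by Lemma \ref{lem:pencil} it has a dual class $w_Q$ with
\begin{equation}\label{eq:one}
w_Q \cdot w_Q \equiv 1 \mod d.
\end{equation}

\begin{lemma}\label{lem:good}
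Let $c$ be good, and write $A = A(W_c)$ and $L = L(W_c)$.
\begin{enumerate}[(i)]
\item The form on $A/\rad A$ is unimodular, and $\rk A + \rk \rad A = \rk L$.
\item There is a dual class for $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $W = W_c$ and $f = f_c$. As $f$ acts trivially on $H_*(X)$, the Wang sequence shows that $H_*(T_f)$ is free, and gives an extension
$$0 \lra H_4(X) \lra H_4(T_f) \lra H \lra 0.$$

For (i), as $H_3(W)$ is torsion-free the adjoint of the intersection form is the map $H_4(W) \cong H^4(W,T_f) \to H^4(W)$. Its cokernel embeds in the free group $H^4(T_f)$, so the form is unimodular modulo its radical. Since $H_5(W)=0$, there is an exact sequence
$$0 \lra H^3(W) \cong H_5(W,T_f) \lra H_4(T_f) \lra \rad H_4(W) \lra 0.$$
Dividing by $H_4(X)$, we find that $\rad A$ has rank $2g - \rk H_3(W)$. This is also the rank of $L/A \cong \mathrm{Ker}(H \to H_3(W))$.

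For (ii), given $a : S^3 \to X$, a homotopy $f \circ a \simeq a$ defines a map $S^3 \times S^1 \to T_f$ whose class lifts $h(a) \in H$. These classes and $H_4(X)$ generate $H_4(T_f)$. The class $x^2$ vanishes on the former, because $H^2(S^3 \times S^1)=0$, and is divisible by $d$ on the latter. Thus $x^2|_{T_f} = d\bar{y}$ for some $\bar{y} \in H^4(T_f)$. The obstruction to extending $\bar{y}$ over $W$ lies in $H^5(W,T_f) \cong H_3(W)$ and is annihilated by $d$, so it vanishes. If $\tilde{y}$ is an extension, then $x^2 - d\tilde{y}$ comes from $H^4(W,T_f) \cong H_4(W)$, and any preimage gives a dual class.
\end{proof}

\begin{proposition}\label{prop:key}
Let $c_1, \ldots, c_k$ be good Lefschetz discs, with dual classes $w_i$ satisfying $\sum_i w_i \cdot w_i \equiv 0 \bmod 2d^2$. Then $\sigma := \sum_i \sign(W_{c_i})$ is divisible by $8$, and
$$f_{c_1} \cdots f_{c_k} = \Phi(\Mil)^{\pm\sigma/8}.$$
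\end{proposition}

\begin{proof}
Let $P_0 = (S^4 \times S^4) \setminus \mathrm{int}(D^8)$, with hyperbolic basis $e,e'$ of $H_4(P_0)$, and let $P_1$ be a boundary sum of $E_8$-plumbings, to be chosen shortly. Then
$$W := W_{c_1 \natural \cdots \natural c_k} \,\natural\, P_0 \,\natural\, P_1$$
is a filling of $f_{c_1} \cdots f_{c_k} \Phi(\partial P_1)$. By excision $L(W)$ is the direct sum of the $L(W_{c_i})$, $H_4(P_0)$, and $H_4(P_1)$, so it has a direct summand
$$A := \bigoplus_i A(W_{c_i}) \oplus H_4(P_0) \oplus H_4(P_1) \subset A(W).$$
This sum is orthogonal, as the pieces of $W$ have disjoint interiors. By Lemma \ref{lem:good} (i), $\bar{A} := A/\rad A$ is unimodular and $\rk A + \rk \rad A = \rk L(W)$.

Write $\sum_i w_i \cdot w_i = -2md^2$ and set
$$w := \sum_i w_i + d(e+me') \in A.$$
Then $w \cdot w = 0$, and $w \cdot u \equiv \langle x^2, u\rangle \bmod d$ for all $u \in A$. In particular every class in $w^\perp \subset A$ is spherical, so the lattice $\Lambda := w^\perp/\rad(w^\perp)$ is even. If $w \in \rad A$ then $\Lambda = \bar{A}$. Otherwise $\Lambda = z^\perp/\bZ z$, where $z \in \bar{A}$ is a primitive isotropic vector proportional to $w$. In both cases $\Lambda$ is unimodular and has the same signature as $\bar{A}$, namely $\sigma + \sign(P_1)$.

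It follows that $8$ divides $\sigma$, so we may choose $P_1$ of signature $-\sigma$. Then $\Lambda$ is a sum of hyperbolic planes, and has an isotropic summand of half its rank. Its preimage $U \subset w^\perp$ is an isotropic summand of $A$ consisting of spherical classes, and $U/\rad A$ has half the rank of $\bar{A}$. Thus
$$2 \rk U = \rk A + \rk \rad A = \rk L(W),$$
and Lemma \ref{lem:surgery} shows that $f_{c_1} \cdots f_{c_k} \Phi(\partial P_1) = 1$.
\end{proof}

\subsection{Adding pencils}

\begin{theorem}\label{thm:upper}
If $f \in \mathrm{Im}(\alpha)$ acts trivially on $\pi_3(X)$, then $f \in \Phi(\Theta_7)$.
\end{theorem}

\begin{proof}
Write $f = f_c$. Replacing $c$ by $c \natural q$ does not change $f$, and arranges that $H_3(W_c)=0$, so we may suppose that $c$ is good. Let $w$ be a dual class for it. We claim that there is an $m \geq 0$ with
$$w \cdot w + m\, (w_Q \cdot w_Q) \equiv 0 \mod 2d^2.$$
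If $d$ is even then $w_Q \cdot w_Q$ is a unit modulo $2d^2$ by \eqref{eq:one}. If $d$ is odd then it is a unit modulo $d^2$, and both $w \cdot w$ and $w_Q \cdot w_Q$ are even because $dw$ and $dw_Q$ are spherical. This proves the claim. As $f_q=1$, the theorem follows by applying Proposition \ref{prop:key} to $c$ and $m$ copies of $q$.
\end{proof}

\section{Further lower bounds: the Milnor sphere}\label{sec:Milnor}

The group $\Phi(\Theta_7)$ acts trivially on $\pi_3(X)$, since a $3$-sphere can be moved off a disc. Given Theorem \ref{thm:upper}, the following therefore completes the proof of Theorem \ref{thm:A} (ii).

\begin{theorem}
The class $\Phi(\Mil)$ lies in $\mathrm{Im}(\alpha)$.
\end{theorem}

\begin{proof}
We first find $a, b \in \Delta$ with $\lambda(a,b) = \pm 1$. Take any $a \in \Delta$, and a $u$ with $\lambda(a,u)=1$. As $g \geq 2$ there are $e,e'$ orthogonal to $a$ and $u$ with $\lambda(e,e')=1$. One of $e$, $e'$, $e+e'$ has $\mu=1$, and by adding it to $u$ if necessary we arrange that $\mu(u)=1$. Then the transvection $\tau_u$ preserves $\mu$, so by Theorem \ref{thm:A} (i) it is realised by monodromy, and we take $b = \tau_u(a) = a \pm u$.

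Let $c_0$ be a Lefschetz disc with two critical values and vanishing cycles $a$ and $b$. Let $c$ be its composition with the $6$-fold cyclic cover of the disc branched at a regular value very close to the first critical value. This is a Lefschetz disc with $12$ critical values, and $f_c = f_{c_0}^6$. In the splitting $\pi_3(X) = \langle a,b\rangle \oplus \langle a,b\rangle^\perp$, the product of $\tau_a$ and $\tau_b$ fixes the second summand, and has trace $1$ and determinant $1$ on the first. So it has order $6$, and $f_c$ acts trivially on $\pi_3(X)$.

The kernel of $\pi_3(X) \to \pi_3(W_c)$ contains $a$ and $b$, as their vanishing paths lift to the cover. It is no larger than $\langle a,b\rangle$, as $W_c$ maps to $W_{c_0}$. Thus $\pi_3(W_c) = \pi_3(X)/\langle a,b\rangle$. In particular $H_3(W_c)$ is free, so $c$ is good. Also $\eta$ still has order $d$ in $\pi_3(W_c)$, so by \eqref{eq:Wh} the values of $x^2$ on $H_4(W_c)$ are divisible by $d$, and $0$ is a dual class. Proposition \ref{prop:key} shows that $\sigma = \sign(W_c)$ is divisible by $8$ and that $f_c = \Phi(\Mil)^{\pm\sigma/8}$.

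Now $L(W_c)$ has rank $12$ and $A(W_c)$ has rank $10$, so by Lemma \ref{lem:good} (i) the lattice $A(W_c)/\rad A(W_c)$ has rank $8$. Hence $\sigma$ is $0$ or $\pm 8$. Near the first node $W_{c_0}$ is given by $z_1^2 + \cdots + z_4^2 = s$, and the cover by $t^6 = s + \varepsilon$. So $W_c$ contains the Milnor fibre
$$z_1^2 + \cdots + z_4^2 = t^6 - \varepsilon$$
of the $A_5$-singularity, whose intersection form is definite of rank $5$. A nondegenerate form of rank $8$ and signature $0$ has no such sublattice, so $\sigma = \pm 8$.
\end{proof}

\begin{remark}[The order of $\Phi(\Theta_7)$]\label{rem:order}
Nothing above depends on this remark, but the reader comparing with the literature should be aware of a discrepancy. We have
$$\sign(Q) = 1 - \sign(B) = \tfrac{1}{3}(d^2-1)(2d^2-3),$$
and for $d$ odd Proposition \ref{prop:key} applies to $d^2$ copies of $q$. For $d=3$ and $d=5$ it shows that $\Phi(\Mil)$ has order dividing $45$ and $1175$ respectively. These are prime to $28$, so $\Phi$ is trivial in both cases. The table in the introduction of \cite{RW}, which is extracted from \cite{KS}, gives $\bZ/2$ instead.

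The source of the difference appears to be the following. In the arXiv version of \cite{KS} the calculation is made for diffeomorphisms fixing a disc, and it is then asserted that forgetting the disc is injective. (Other $6$-manifolds for which this fails are noted in \cite[Remark 2.2]{HL}.) Here is an independent check that it fails for $X_5$.

Injectivity would give a loop in $\Diff(X_5)$ which acts nontrivially on a frame, and hence an $X_5$-bundle $E \to S^2$ with $w_2(E)$ the reduction of the class $t$ pulled back from a generator of $H^2(S^2)$. Extend $x$ to $E$ and put $N = \int_E x^4$. As $H^4(E;\bQ)$ has basis $x^2, xt$, we have $\sign(E)=0$ and $p_1(E) = -20x^2 + s\,xt$ for some $s \in \bQ$. By the index theorem $\int_E e^{jx+t/2}\hat{A}(E)$ is an integer for each $j \in \bZ$. For $j=0$ it is $\int_E p_1^2/896 = 25(2N-s)/112$, so $s \in 2N + 16\bZ_{(2)}$. For general $j$ we then get
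$$\frac{(j^4+5j^2)N}{24} + \frac{5(j^3+5j)}{12} \in \bZ_{(2)}.$$
The case $j=1$ says that $N$ is even, and the case $j=2$ that it is odd.
\end{remark}

\end{document}
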